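\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\title{Radiative natural SUSY with $\Delta_{EW}\simeq15$ from axionic deflected AMSB with messenger-matter interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct a deflected anomaly mediation model with a radiative natural SUSY spectrum in which the deflection parameter, $\mu$ and $B\mu$ all follow from a cubic superpotential. Each of $Q_3$, $U_3^c$ and $H_u$ couples to two colored messengers. This gives nearly maximal stop mixing without a large Higgs soft mass. The singlets that generate $\mu$ also stabilize the messenger threshold radiatively, with no new gauge group or higher-dimensional operator. We solve the one-loop evolution analytically and find a vacuum with $\Delta_{EW}\simeq15$, compared with $\Delta_{EW}\lesssim50$ in the earlier construction of Wang, Yang and Zhang. It has a 4.8 TeV gluino, a 1.5 TeV stop, 200 GeV higgsinos, positive slepton masses and $\tan\beta\simeq14$. One-loop matching gives $m_h\simeq124$ GeV, with an estimated uncertainty of 2 GeV. All couplings are perturbative up to the GUT scale, and the QCD axion can be the dark matter.}

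\begin{document}
\maketitle

\section{Introduction}

Low energy supersymmetry (SUSY) protects the weak scale, unifies the gauge couplings and accommodates a 125 GeV Higgs boson. The LHC, however, has excluded gluinos up to about 2.3 TeV \cite{ATLASjets} and stops up to about 1.3 TeV \cite{CMSstop} in simplified models. Radiative natural SUSY \cite{RNS} is compatible with these limits. It has light higgsinos and highly mixed stops, and every weak scale contribution to $m_Z^2$ is small. This is usually expressed as $\Delta_{EW}\lesssim30$. One would like to derive such a spectrum from a calculable mechanism of SUSY breaking.

Anomaly mediation (AMSB) \cite{AMSB} is calculable, but its sleptons are tachyonic and its stop mixing is small. A natural spectrum results if independent bulk scalar masses and trilinear terms are added as free parameters \cite{nAMSB}. Deflected AMSB \cite{PR,RSW} instead cures the sleptons with a messenger threshold and remains calculable. Messenger-matter interactions were introduced into it in \cite{Wang}.

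Wang, Yang and Zhang \cite{WYZ} used these interactions to obtain radiative natural SUSY. They reported $\Delta_{EW}\lesssim50$ for $123<m_h<127$ GeV, at a time when the gluino bound was 1.3 TeV. The deflection parameter $d$, $\mu$ and $B\mu$ were inputs, and the new Yukawa couplings ranged up to 3. Their dark matter (DM) was a light bino-higgsino, which is now under severe pressure from direct detection \cite{LZ,DMstatus}. Later work on deflected AMSB has addressed the muon $g-2$, the NMSSM, axino DM and higgsino DM \cite{WWY,later}. We know of no model in this class that has been shown to reach $\Delta_{EW}\simeq15$ with sparticles above the present limits.

In this paper we give such a model and derive $d$, $\mu$ and $B\mu$ within it. Several ingredients are known.
\begin{itemize}
\item A flat modulus with $d=-1$ and a $\mu$ term from kinetic mixing were proposed by Pomarol and Rattazzi \cite{PR}. Abe, Moroi and Yamaguchi \cite{AMY} gave the Peccei-Quinn (PQ) version, with an axino as the lightest sparticle, and noted that the higgsinos can be light.
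\item Couplings of one MSSM field to two messengers are familiar from gauge mediation \cite{Kang,CKSZ,ES,Ahmed}. The use of colored messengers to reduce $m_{H_u}^2$ goes back at least to \cite{Kang}.
\end{itemize}
We add two results. First, with one such coupling for each field in the top Yukawa interaction, $m_{Q_3}^2$, $m_{U_3}^2$ and $m_{H_u}^2$ can be adjusted independently while $A_t$ stays large, and the natural region is reached. Second, the $\mu$ sector can itself stabilize the modulus. Radiative stabilization by the standard model (SM) gauge interactions fails for the number of messengers required \cite{AMY,NOY}, and a Planck-suppressed operator was used in \cite{AMY} for that reason.

We work with leading order soft terms and one-loop renormalization group equations (RGEs), and keep only $y_t$ among the MSSM Yukawa couplings. All numbers are evaluated by hand from the formulas shown or cited. No scan or spectrum generator is used.

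The plan of the paper is the following. Sec.~\ref{sec:review} collects the general soft terms. Sec.~\ref{sec:model} defines the model and derives its soft terms, the modulus potential, $\mu$ and $B\mu$. Sec.~\ref{sec:spectrum} exhibits the natural spectrum, and Sec.~\ref{sec:conc} concludes. The appendices contain the RGE solution, the Higgs mass and the perturbativity bounds.

\section{A review of soft terms in deflected AMSB}\label{sec:review}

We define
\begin{equation}
\Lambda=\frac{F_\phi}{16\pi^2},\qquad \tau=\frac1{8\pi^2}\ln\frac{\mu_R}{M_S},
\end{equation}
where $\phi=1+F_\phi\theta^2$ is the compensator, $\mu_R$ is the renormalization scale and $M_S^2=m_{\tilde t_1}m_{\tilde t_2}$. A prime denotes $d/d\tau$. For any Yukawa coupling $\lambda$,
\begin{equation}
(g_a^2)'=b_ag_a^4,\qquad (\ln Z_i)'=-\gamma_i,\qquad (\ln\lambda^2)'=\beta_\lambda\equiv\sum_{i\in\lambda}\gamma_i .
\end{equation}
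Below the messenger scale $M$ we have $b_a=(33/5,1,-3)$ and
\begin{equation}
\gamma_i^-=n_iy_t^2-2\sum_aC_a^ig_a^2,\qquad \beta_t^-=6y_t^2-\sum_ac_ag_a^2,\qquad c_a=\left(\tfrac{13}{15},3,\tfrac{16}3\right).
\end{equation}
Here $C_a^i$ are the quadratic Casimirs, $n_i=1,2,3$ for $Q_3,U_3^c,H_u$, and $n_i=0$ otherwise. Above $M$ the coefficients are $B_a=b_a+N$, and messenger-matter couplings give $\gamma_i^+=\gamma_i^-+\delta_i$. We assume that the messengers do not mix with MSSM fields, and set
\begin{equation}
\delta=\delta_{Q_3}+\delta_{U_3}+\delta_{H_u},\qquad u_i=\delta_i' .
\end{equation}

The threshold is set by a modulus with $X/\phi\propto1+dF_\phi\theta^2$. Continuation into superspace \cite{GR,PR} shifts $\tau$ by $-\Lambda(\theta^2+\bar\theta^2)$ and the threshold value $\tau_M$ by $d\Lambda(\theta^2+\bar\theta^2)$. With $\mathcal D=\partial_\tau-d\,\partial_{\tau_M}$, and masses in units of $\Lambda$,
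\begin{equation}
M_a=\mathcal D\ln g_a^2,\qquad A_t=\mathcal D\ln y_t^2,\qquad m_i^2=-\mathcal D^2\ln Z_i .
\end{equation}
Write $\mathcal D=(1+d)\partial_\tau-d(\partial_\tau+\partial_{\tau_M})$. At $\tau=\tau_M$ the first derivative follows the low energy flow $\partial^-$ of the couplings, and the second follows the high energy flow $\partial^+$. Hence
\begin{equation}
m_i^2=(1+d)^2\,\partial^-\gamma_i^--2d(1+d)\,\partial^+\gamma_i^-+d^2\,\partial^+\gamma_i^+ .
\end{equation}
Since $(\partial^+-\partial^-)\gamma_i^-=n_iy_t^2\delta-2N\sum_aC_a^ig_a^4$, the soft terms at $M$ are
\begin{align}
M_a&=(b_a-Nd)g_a^2,\qquad A_t=\beta_t^--d\,\delta,\nonumber\\
m_i^2&=2\sum_aC_a^i\,[Nd(d+2)-b_a]g_a^4+n_iy_t^2\,[\beta_t^--d(d+2)\delta]+d^2u_i .\label{general}
\end{align}
Formulas of this type were obtained in \cite{Wang,WWY}. The sign of $Nd$ in $M_a$ agrees with \cite{AMY,WWY} and is opposite to the one printed in \cite{WYZ}.

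\section{Axionic deflected AMSB with new messenger-matter interactions}\label{sec:model}

The messengers fill $\mathbf{10}+\overline{\mathbf{10}}+3(\mathbf5+\bar{\mathbf5})$, so that $N=6$. We write
\begin{equation}
\mathbf{10}=\mathcal Q(3,2)_{1/6}\oplus\mathcal U(\bar3,1)_{-2/3}\oplus\mathcal E(1,1)_1,\qquad
\mathbf5_j=T_j(3,1)_{-1/3}\oplus N_j(1,2)_{1/2}.
\end{equation}
There are three singlets $X,P,S$. Besides the MSSM Yukawa couplings, the superpotential is
\begin{align}
W={}&\lambda_Q\,Q_3\mathcal QT_3+\lambda_U\,U_3^c\bar T_1\bar T_2+\lambda_H\,H_u\bar{\mathcal Q}T_1\nonumber\\
&+kX\sum_r\bar\Phi_r\Phi_r+k_PP\sum_j\bar N_jN_j+S\,(\lambda_PXP+\lambda_SH_uH_d).\label{W}
\end{align}
The index $r$ runs over all messenger pairs, and gauge indices are contracted with $\epsilon$ and Kronecker tensors. The couplings are real and refer to canonical fields at $M=k\langle X\rangle$.

A parity under which all messengers are odd forbids their mixing with MSSM fields. There is also a PQ symmetry. It gives charge $1$ to $X,P,H_u,H_d$, charge $-2$ to $S$, and charge $-1/2$ to quarks and leptons. The fields $\mathcal Q,T_1,T_2,T_3$ have charges $0,0,-5/2,1/2$, and each messenger pair has total charge $-1$. Other allowed couplings are taken to vanish at $M$. We assume that $\lambda_Q$ and $\lambda_U$ are aligned with the third generation.

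\paragraph{Soft terms.}
We show below that $d=-1$. The jumps of the anomalous dimensions are
\begin{equation}
\delta_{Q_3}=2\lambda_Q^2,\qquad\delta_{U_3}=2\lambda_U^2,\qquad\delta_{H_u}=3\lambda_H^2+\lambda_S^2,\qquad\delta_{H_d}=\lambda_S^2 .
\end{equation}
Their derivatives are $u_{Q_3}=u_Q$, $u_{U_3}=u_U$, $u_{H_u}=u_H+u_S$ and $u_{H_d}=u_S$, with
\begin{align}
u_Q&=2\lambda_Q^2\left(8\lambda_Q^2+y_t^2+2k^2-8g_3^2-3g_2^2-\tfrac15g_1^2\right),\nonumber\\
u_U&=2\lambda_U^2\left(6\lambda_U^2+2y_t^2+2k^2-8g_3^2-\tfrac45g_1^2\right),\nonumber\\
u_H&=3\lambda_H^2\left(6\lambda_H^2+\lambda_S^2+3y_t^2+2k^2-\tfrac{16}3g_3^2-3g_2^2-\tfrac7{15}g_1^2\right),\nonumber\\
u_S&=\lambda_S^2\left(4\lambda_S^2+\lambda_P^2+3\lambda_H^2+3y_t^2-3g_2^2-\tfrac35g_1^2\right).\label{us}
\end{align}
Each bracket is the function $\beta_\lambda$ of the corresponding coupling. Eq.~(\ref{general}) becomes
\begin{equation}
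M_a=B_ag_a^2,\qquad A_t=\beta_t^-+\delta,\qquad m_i^2=-2\sum_aC_a^iB_ag_a^4+n_iy_t^2A_t+u_i ,\label{bc}
\end{equation}
with $B_a=(63/5,7,3)$.

\paragraph{The modulus.}
For $X\neq0$ the fields $S$ and $P$ are massive. Their mass will be about $4M$, so at leading order they decouple with the messengers. Integrating them out gives $P=-\lambda_SH_uH_d/(\lambda_PX)$. No superpotential for $X$ remains, and
\begin{equation}
K_{\rm eff}\supset Z_{XX}X^\dagger X-\frac{\lambda_S}{\lambda_P}\left(Z_{XP}\frac{X^\dagger}{X}H_uH_d+{\rm h.c.}\right),\label{Keff}
\end{equation}
where the wavefunctions are evaluated at the scale $|kX/\phi|$.

Let $\mathsf Y$ be the symmetric matrix that couples $S$ to $(X,P)$. Let $\kappa_r$ be the vector that couples $(X,P)$ to the pair $r$, and $\nu_r$ the dimension of $\Phi_r$, so that $\sum_r\nu_r=25$. With holomorphic couplings held fixed, the $2\times2$ wavefunction matrix obeys
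\begin{equation}
\mathsf Z'=-\frac{\mathsf Y\mathsf Z^{-1}\mathsf Y}{Z_S}-\sum_r\frac{\nu_r\kappa_r\kappa_r^T}{Z_rZ_{\bar r}} .\label{Zmat}
\end{equation}
In particular,
\begin{equation}
\gamma_X\equiv-(\ln Z_{XX})'=\frac{\lambda_P^2}{Z_S\det\mathsf Z}+\sum_r\frac{\nu_rk^2}{Z_{XX}Z_rZ_{\bar r}} .\label{gX}
\end{equation}
At $M$ the singlet anomalous dimensions are
\begin{equation}
\gamma_X=\lambda_P^2+25k^2,\quad\gamma_P=\lambda_P^2+6k_P^2,\quad\gamma_{XP}=6kk_P,\quad\gamma_S=\lambda_P^2+2\lambda_S^2 .
\end{equation}
Let $\gamma_r$ be the sum of the anomalous dimensions of $\Phi_r$ and $\bar\Phi_r$, listed in Table~\ref{tab:mess}. Define $\beta_P=\gamma_S+\gamma_X+\gamma_P$ and $\beta_r=\gamma_X+\gamma_r$.

Eliminating $F_X$ from (\ref{Keff}) gives $F_X/X=-\gamma_X\Lambda$. Thus $d=-1$ up to the loop correction $-\gamma_X/16\pi^2$. The potential is $V=m_X^2(|X|)\,|X|^2$, where by (\ref{gX})
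\begin{equation}
m_X^2=\gamma_X'=\lambda_P^2\beta_P+k^2\sum_r\nu_r\beta_r .\label{mX}
\end{equation}
At leading order $V$ has a local minimum where $m_X^2=0$ and $(m_X^2)'>0$. At a zero of $m_X^2$,
\begin{equation}
(m_X^2)'=\lambda_P^2(\beta_P^2+\beta_P')+k^2\sum_r\nu_r(\beta_r^2+\gamma_r').\label{slope}
\end{equation}
To evaluate this we use the RGEs of the canonical couplings. With $\mathsf G=\mathsf Y^2+\sum_r\nu_r\kappa_r\kappa_r^T$ they give
\begin{equation}
({\rm tr}\,\mathsf Y^2)'=\gamma_S\,{\rm tr}\,\mathsf Y^2+2\,{\rm tr}(\mathsf G\mathsf Y^2),\qquad(\kappa_r^2)'=\gamma_r\kappa_r^2+\kappa_r^T\mathsf G\kappa_r .\label{singRGE}
\end{equation}
Also $\beta_P=\gamma_S+{\rm tr}\,\mathsf G$ and $\gamma_S=\frac12{\rm tr}\,\mathsf Y^2+2\lambda_S^2$. Setting $w=6k_P^2(\gamma_P+\gamma_N)+2\gamma_{XP}^2$, we find at $m_X^2=0$
\begin{align}
\beta_P'&=2\lambda_P^2\beta_P+2u_S+w,\nonumber\\
\sum_r\nu_r\gamma_r'&=-12\left(24g_3^4+21g_2^4+\tfrac{63}5g_1^4\right)+2(6u_Q+3u_U+2u_H)+2(w-\lambda_P^2\beta_P).\label{slope2}
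\end{align}

\paragraph{The $\mu$ and $B\mu$ terms.}
At $M$, Eq.~(\ref{Zmat}) gives $Z_{XP}=0$, $Z_{XP}'=-\gamma_{XP}$ and $Z_{XP}''=-\gamma_{XP}(\lambda_P^2+\gamma_N)$. As a superfield, therefore,
\begin{equation}
Z_{XP}=\gamma_{XP}\left[\theta^2+\bar\theta^2-(\lambda_P^2+\gamma_N)\theta^2\bar\theta^2\right].
\end{equation}
We multiply this by $X^\dagger/X=(1-\gamma_X\bar\theta^2)(1+\gamma_X\theta^2)$ and by the factor $1-(\gamma^+_{H_u}+\gamma^+_{H_d})\theta^2$ from the normalization of the Higgs fields. The $\gamma_X$ terms cancel in the coefficient of $\bar\theta^2$. The result is a superpotential $\mu(1-B\theta^2)H_uH_d$ with
\begin{equation}
\mu(M)=-\frac{6kk_P\lambda_S}{\lambda_P},\qquad
B(M)=3y_t^2+3\lambda_H^2+2\lambda_S^2-3g_2^2-\tfrac35g_1^2+\lambda_P^2+\gamma_N .\label{muB}
\end{equation}

Some comments on these results are in order.
\begin{itemize}
\item[(i)] The couplings enter $A_t$ through the positive sum $\delta$, but they enter $u_i$ through their beta functions. For colored messengers these vanish at $\lambda^2\simeq0.6$--$0.7$. One can therefore have $\delta\simeq4.5$ with $u_Q,u_U,u_H$ of either sign.
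\item[(ii)] The sleptons need no messenger couplings. Gaugino loops below $M$ make their squared masses positive and flavor universal, as in \cite{PR,RSW}.
\item[(iii)] The first term in the second line of (\ref{slope2}) is negative because the gauge couplings grow above $M$. This is the obstruction found in \cite{AMY,NOY}. The term proportional to $\lambda_P^2$ in (\ref{slope}) can overcome it.
\item[(iv)] $B$ is of order $\Lambda$ rather than $F_\phi$, and it is real relative to the gaugino masses. The negative $\gamma_N$ offsets the contribution of $\lambda_H$, which allows $\tan\beta>10$.
\end{itemize}

\section{Radiative natural SUSY spectrum and analytical results}\label{sec:spectrum}

The condition for electroweak symmetry breaking is
\begin{equation}
\frac{m_Z^2}2=\frac{m_{H_d}^2+\Sigma_d^d-(m_{H_u}^2+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1}-\mu^2 .\label{EWSB}
\end{equation}
The measure $\Delta_{EW}$ \cite{RNS} is the largest magnitude of a term on the right, divided by $m_Z^2/2=0.00416~{\rm TeV}^2$. Each mass eigenstate in the one-loop tadpoles $\Sigma$ is counted separately. With $F(m^2)=m^2[\ln(m^2/M_S^2)-1]$, the stop terms are
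\begin{equation}
\Sigma_u^u(\tilde t_{1,2})=\frac{3F(m_{\tilde t_{1,2}}^2)}{16\pi^2}\left[y_t^2-g_Z^2\mp\frac{y_t^2A_t^2-8g_Z^2(\frac14-\frac23x_W)\Delta_t}{m_{\tilde t_2}^2-m_{\tilde t_1}^2}\right].\label{stoptad}
\end{equation}
Here $g_Z^2=(g_2^2+g_Y^2)/8$, $g_Y^2=3g_1^2/5$, $x_W=\sin^2\theta_W$ and $\Delta_t\simeq(m_{Q_3}^2-m_{U_3}^2)/2$. For $\mu\ll M_{1,2}$ the charginos and neutralinos together give
\begin{equation}
\Sigma_u^u(\tilde\chi)=-\frac{3g_2^2F(M_2^2)+g_Y^2F(M_1^2)}{16\pi^2}.\label{inotad}
\end{equation}
The heavy stop term vanishes at $m_{\tilde t_2}/m_{\tilde t_1}=e$. We therefore want $u_Q>0$ and $u_U<0$, and we use $\lambda_H$ to satisfy (\ref{EWSB}).

\paragraph{Low energy soft terms.}
We take
\begin{equation}
g_a^{-2}(M_S)=(4.5,\,2.5,\,1.0),\qquad y_t^2(M_S)=0.64,\qquad\tau_M=0.27 .\label{inputs}
\end{equation}
These are rounded SM values at 2.5 TeV (see Appendix~\ref{app:higgs}), with $g_3$ and $y_t$ lowered by 1\% and 2\% in the direction of the gluino threshold correction. At $M\simeq4.5\times10^{12}$ GeV they give
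\begin{equation}
g_a^2(M)=(0.3679,\,0.4484,\,0.5525),\qquad y_t^2(M)=0.3086 .
\end{equation}
Let $u=u_Q+u_U+u_H+u_S$ and $\mathcal S=u_Q-2u_U+u_H$. Appendix~\ref{app:rge} shows that, for any values of the new couplings, the soft terms at $M_S$ are $M_a=(2.8,2.8,3.0)$ and
\begin{align}
A_t&=1.249+0.4798\,\delta, & m_{H_d}^2&=1.017+u_S+0.018\,\mathcal S,\nonumber\\
m_{Q_3}^2&=4.037+u_Q-K-0.006\,\mathcal S, & m_D^2&=3.164-0.012\,\mathcal S,\nonumber\\
m_{U_3}^2&=3.310+u_U-2K+0.024\,\mathcal S, & m_L^2&=1.017+0.018\,\mathcal S,\nonumber\\
m_{H_u}^2&=1.017+u_H+u_S-3K-0.018\,\mathcal S, & m_E^2&=0.435-0.036\,\mathcal S,\label{low}
\end{align}
where
\begin{equation}
K=0.5089-0.2063\,\delta+0.0416\,\delta^2+0.0867\,u .\label{K}
\end{equation}
For the first two generations of $Q$ and $U$ one drops $u_Q$, $u_U$ and $K$. The Higgs parameters evolve to
\begin{equation}
\mu=1.011\,\mu(M),\qquad B=B(M)+1.366-0.2601\,\delta .\label{lowmu}
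\end{equation}

We now choose
\begin{equation}
\Lambda=1.6~{\rm TeV},\quad\lambda_Q^2=0.9,\quad\lambda_U^2=0.25,\quad k=0.08,\quad k_P=0.5,\quad\lambda_S=0.16 ,\label{point}
\end{equation}
and let $\lambda_H^2$ vary in $[0.655,0.665]$. Then $u_Q=3.029$ and $u_U=-1.292$. The last coupling $\lambda_P$ is traded for the scale $M$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|l|r}
pair & $\nu_r$ & $\gamma_r-2k^2$ & $\gamma_r$\\\hline
$\mathcal Q$ & 6 & $2\lambda_Q^2+\lambda_H^2-\frac{16}3g_3^2-3g_2^2-\frac1{15}g_1^2$ & $-1.844$\\
$\mathcal U$ & 3 & $-\frac{16}3g_3^2-\frac{16}{15}g_1^2$ & $-3.326$\\
$\mathcal E$ & 1 & $-\frac{12}5g_1^2$ & $-0.870$\\
$T_1$ & 3 & $2\lambda_U^2+2\lambda_H^2-\frac{16}3g_3^2-\frac4{15}g_1^2$ & $-1.212$\\
$T_2$ & 3 & $2\lambda_U^2-\frac{16}3g_3^2-\frac4{15}g_1^2$ & $-2.532$\\
$T_3$ & 3 & $4\lambda_Q^2-\frac{16}3g_3^2-\frac4{15}g_1^2$ & $0.568$\\
$N_{1,2,3}$ & $3\times2$ & $2k_P^2-3g_2^2-\frac35g_1^2$ & $-1.053$
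\end{tabular}
\caption{Anomalous dimensions of the messenger pairs at $M$. The numbers are for (\ref{point}) with $\lambda_H^2=0.66$.}\label{tab:mess}
\end{table}

\paragraph{The PQ vacuum.}
For $\lambda_H^2=0.66$, Table~\ref{tab:mess} gives $\sum_r\nu_r\gamma_r=-37.76$. The condition $m_X^2=0$ reads
\begin{equation}
3\lambda_P^4+1.871\,\lambda_P^2-0.2160=0,\qquad\hbox{so}\qquad\lambda_P^2=0.0996 .
\end{equation}
Then $\beta_P=2.010$, $w=0.935$, $\beta_P'=1.414$, $\sum_r\nu_r\beta_r^2=67.7$ and $\sum_r\nu_r\gamma_r'=-125.3$. Eq.~(\ref{slope}) gives
\begin{equation}
(m_X^2)'=0.543-0.369>0 ,
\end{equation}
so the modulus is stabilized, with $d=-1.002$. Eqs.~(\ref{muB}) and (\ref{lowmu}) give $|\mu|=0.123$ and $B=0.683$. With $m_A^2=m_{H_u}^2+m_{H_d}^2+2\mu^2=1.181$, the relation $\sin2\beta=2|B\mu|/m_A^2$ yields $\tan\beta=14$. Over the chosen interval of $\lambda_H^2$, the values of $\lambda_P^2$, $\mu$ and $\tan\beta$ move by at most about 5\%.

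\paragraph{The electroweak vacuum.}
Eq.~(\ref{EWSB}) is equivalent to the vanishing of
\begin{equation}
\mathcal R=m_{H_u}^2+\Sigma_u^u+\Big[\mu^2+\tfrac12m_Z^2-\big(m_{H_d}^2+\Sigma_d^d+\mu^2+\tfrac12m_Z^2\big)\cot^2\beta\Big].
\end{equation}
The bracket is about $0.027~{\rm TeV}^2$. Beyond (\ref{stoptad}) and (\ref{inotad}), each remaining sfermion adds the $D$-term piece $-N_c(g_2^2I_3-g_Y^2Y)F(m^2)/32\pi^2$ to $\Sigma_u^u$. Here $N_c$, $I_3$ and $Y$ are its color multiplicity, isospin and hypercharge. Each such piece is below $0.012~{\rm TeV}^2$ in magnitude. Together with the heavy Higgs doublet they sum to $0.003~{\rm TeV}^2$.

\begin{table}[t]
\centering
\begin{tabular}{l|rrr}
$\lambda_H^2$ & 0.655 & 0.660 & 0.665\\\hline
$\delta$ & 4.291 & 4.306 & 4.321\\
$u_H$ & 0.846 & 0.912 & 0.979\\
$u_S$ & 0.039 & 0.039 & 0.040\\
$K$ & 0.617 & 0.625 & 0.633\\
$\mathcal S$ & 6.459 & 6.525 & 6.592\\\hline
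$A_t/\Lambda$ & 3.308 & 3.315 & 3.322\\
$m_{Q_3}^2/\Lambda^2$ & 6.410 & 6.401 & 6.393\\
$m_{U_3}^2/\Lambda^2$ & 0.938 & 0.924 & 0.909\\
$m_{H_u}^2/\Lambda^2$ & $-0.065$ & $-0.024$ & $0.018$\\\hline
$\Sigma_u^u(\tilde t_1)$ [TeV$^2$] & 0.060 & 0.060 & 0.060\\
$\Sigma_u^u(\tilde t_2)$ [TeV$^2$] & $-0.019$ & $-0.015$ & $-0.011$\\
$\Sigma_u^u(\tilde\chi)$ [TeV$^2$] & $-0.028$ & $-0.029$ & $-0.031$\\
$\mathcal R$ [TeV$^2$] & $-0.12$ & $-0.01$ & $0.09$
\end{tabular}
\caption{Soft terms, tadpoles and the minimization condition for the parameters (\ref{point}).}\label{tab:ewsb}
\end{table}

Table~\ref{tab:ewsb} shows that the continuous function $\mathcal R$ changes sign. The observed $m_Z$ is therefore obtained inside the interval, at $\lambda_H^2\simeq0.661$. There $\mathcal R=0$ requires $m_{H_u}^2\simeq-0.047~{\rm TeV}^2$. In units of $m_Z^2/2$, the magnitudes of the terms in (\ref{EWSB}) are
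\begin{equation}
\begin{array}{ccccccc}
\tilde t_1& m_{H_u}^2&\mu^2&\tilde\chi\ (\hbox{all})&m_{H_d}^2&\tilde t_2&\hbox{any other}\\\hline
14.5&11&9.3&7.1&3.7&3.5&<3
\end{array}
\end{equation}
This gives our main result,
\begin{equation}
\Delta_{EW}\simeq15 .
\end{equation}
The spectrum is listed in Table~\ref{tab:spec}.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
$|\mu|$ & $M_{1,2}$ & $M_3$ & $m_{\tilde t_1}$ & $m_{\tilde t_2}$ & $|A_t|$\\
0.197 & 4.48 & 4.80 & 1.53 & 4.05 & 5.30\\\hline
$m_{\tilde Q_{1,2}}$ & $m_{\tilde u_R}$ & $m_{\tilde d_R}$ & $m_{\tilde\ell_L}$ & $m_{\tilde e_R}$ & $m_A$\\
3.20 & 2.98 & 2.81 & 1.70 & 0.72 & 1.74
\end{tabular}
\caption{Running masses in TeV at $M_S=2.49$ TeV, for $F_\phi=253$ TeV and $\tan\beta=14$.}\label{tab:spec}
\end{table}

We note the following features of this solution.
\begin{itemize}
\item \emph{Higgs mass.} The stop mixing is $|A_t|/M_S=2.1$. One-loop matching gives $m_h\simeq124.1$ GeV (Appendix~\ref{app:higgs}), inside the window used in \cite{WYZ}. We assign an uncertainty of about 2 GeV for the omitted two-loop matching. At fixed mass ratios, raising $\Lambda$ by 30\% adds roughly 0.8 GeV to $m_h$ and gives $\Delta_{EW}\simeq25$.

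\item \emph{The solution is not isolated.} From (\ref{us}), (\ref{low}) and (\ref{K}),
\begin{equation}
\frac{\partial(m_{Q_3}^2,m_{U_3}^2,m_{H_u}^2)}{\partial(2\lambda_Q^2,2\lambda_U^2,3\lambda_H^2)}=
\begin{pmatrix}7.91&-0.07&-0.56\\-1.63&-1.15&-0.97\\-2.93&-0.21&2.75\end{pmatrix},
\end{equation}
with determinant $-25$. The three couplings thus cover an open neighborhood of the three soft masses. Sufficiently small corrections to these masses can be absorbed by shifting the couplings. We have not computed the two-loop corrections, so the digits quoted for the couplings refer to the leading order problem only.

\item \emph{Collider limits.} The gluino and the light-flavor squarks lie above the limits of \cite{ATLASjets}. The leading gluino correction to the squared stop mass is $g_3^2M_3^2[1-\ln(M_3^2/M_S^2)]/3\pi^2$. It lowers $m_{\tilde t_1}$ to about 1.45 TeV, which is still above the limit of \cite{CMSstop}. The sleptons, the heavy Higgs bosons and the higgsinos, whose splitting is of order 1 GeV, also lie outside the regions excluded in \cite{ATLASother}. These are comparisons with simplified models. The neglected tau Yukawa term in (\ref{bc}) is about $-0.05\Lambda^2$, well below $m_E^2=0.20\Lambda^2$.

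\item \emph{Landau poles.} Although $N=6$, the inverse squared gauge couplings at $2.4\times10^{18}$ GeV are still $(0.61,1.06,1.31)$ at one loop. Appendix~\ref{app:pert} shows that every squared Yukawa coupling stays below 1.3 up to $2\times10^{16}$ GeV.

\item \emph{Dark matter.} The messengers and the quarks each contribute $-6$ to the color anomaly of the PQ symmetry. The phase of $X$ is thus a QCD axion with $f_a=\sqrt2\langle X\rangle/12\simeq7\times10^{12}$ GeV. If the symmetry is broken during and after inflation, the standard estimate is $\Omega_a/\Omega_{DM}\simeq\theta_i^2(f_a/9\times10^{11}~{\rm GeV})^{1.165}$ \cite{PDG}. The observed density corresponds to an initial angle $\theta_i\simeq0.3$. The axino mass is at most of order $F_\phi/(16\pi^2)^2$ \cite{AMY}, so the higgsino decays to it, with a lifetime of order $8\pi\langle X\rangle^2/|\mu|^3\sim10^{-2}$ s. No neutralino relic is left for direct detection to constrain. The same remedy has been studied for natural SUSY in \cite{axino}.

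\item \emph{Limitations.} As in \cite{WYZ}, naturalness here means small $\Delta_{EW}$. This does not imply a small sensitivity to the input couplings: $|\partial\ln m_Z^2/\partial\ln\lambda_H^2|\simeq3\times10^3$. The usual condition $A_t^2<3(m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2+\mu^2)$ against color breaking holds by a factor of two. However, most squared sfermion masses are negative near $M$, so the vacuum is metastable, as in other models with $d=-1$ \cite{RSW}. The DM estimate assumes negligible relics of the messengers, saxion and axino. We have not analyzed their cosmology, the vacuum lifetime or flavor observables.
\end{itemize}

\section{Conclusions}\label{sec:conc}

We have given a deflected AMSB model whose only mass parameter is $F_\phi$. The couplings of $Q_3$, $U_3^c$ and $H_u$ to colored messengers produce split and highly mixed stops together with a small $m_{H_u}^2$. A single singlet sector stabilizes the PQ modulus, fixes $d=-1$ and generates $\mu$ and $B\mu$.

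At leading order the model has a vacuum with $\Delta_{EW}\simeq15$ and $m_h\simeq124$ GeV. This is about three times smaller than the value quoted in \cite{WYZ}, and it is obtained with a 4.8 TeV gluino. The price is a larger, though still perturbative, messenger sector, and axion DM in place of a thermal neutralino. The most accessible states are the 200 GeV higgsinos, the right-handed sleptons near 0.7 TeV and the stop near 1.5 TeV.

\appendix
\section{Low energy soft SUSY breaking terms}\label{app:rge}

We use the standard solution for a dominant top Yukawa coupling \cite{IL}. In this appendix $\Sigma=m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2$. The subscripts $0$ and $M$ refer to $\tau=0$ and $\tau=\tau_M$. In our sign convention,
\begin{align}
A_t'&=6y_t^2A_t-\sum_ac_ag_a^2M_a,\qquad B'=3y_t^2A_t-3g_2^2M_2-\tfrac35g_1^2M_1,\nonumber\\
(m_i^2)'&=n_iy_t^2(\Sigma+A_t^2)-4\sum_aC_a^ig_a^2M_a^2+\tfrac35Y_ig_1^2\,{\rm Tr}(Ym^2).
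\end{align}
Here $M_a=B_ag_a^2$ and $g_a^{-2}=g_{a0}^{-2}-b_a\tau$ at all scales below $M$. Define
\begin{equation}
E=\prod_a\Big(\frac{g_{a0}^2}{g_a^2}\Big)^{c_a/b_a},\quad
p=\sum_a\frac{c_aB_a}{b_a}(g_a^2-g_{a0}^2),\quad
q=\sum_a\frac{c_aB_a^2}{b_a}(g_a^4-g_{a0}^4).
\end{equation}
Then $y_t^2=y_{t0}^2E/D$ with $D=1-6y_{t0}^2\int_0^\tau E\,d\tau$. For $\xi=A_t+p$ and $\zeta=\Sigma+q$ the RGEs read $\xi'=6y_t^2A_t$ and $\zeta'=6y_t^2(\Sigma+A_t^2)$. It follows that
\begin{equation}
(D\xi)'=-6y_{t0}^2Ep,\qquad[D(\zeta-\xi^2)]'=6y_{t0}^2E\,(p^2-q).
\end{equation}
Let $(I_0,I_1,I_2,I_3)=6y_{t0}^2\int_0^{\tau_M}E\,(1,p,p^2,q)\,d\tau$ and $J=\int_0^{\tau_M}y_t^2(\Sigma+A_t^2)\,d\tau$. Integrating, and using $6J=\zeta_M-\zeta_0$, we obtain
\begin{equation}
A_{t0}=I_1+(1-I_0)\xi_M,\qquad 6J=I_0\zeta_M+(1-I_0)\xi_M^2-A_{t0}^2+I_2-I_3 .\label{AJ}
\end{equation}

The gauge and $y_t$ terms of (\ref{bc}) cancel in ${\rm Tr}(Ym^2)$. This trace therefore equals $\mathcal S$ at $M$, and it runs in proportion to $g_1^2$. Hence
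\begin{equation}
m_{i0}^2=2\sum_aC_a^if_a+u_i-n_iK-\tfrac35g_{10}^2\tau_MY_i\,\mathcal S,\label{masses}
\end{equation}
where
\begin{equation}
f_a=\frac{B_a^2}{b_a}(g_{aM}^4-g_{a0}^4)-B_ag_{aM}^4,\qquad K=J-y_{tM}^2A_{tM}.
\end{equation}
In the same way,
\begin{align}
\mu(M_S)&=\mu(M)\,(1-I_0)^{1/4}\big(g_{2M}^2/g_{20}^2\big)^{3/2}\big(g_{1M}^2/g_{10}^2\big)^{1/22},\nonumber\\
B(M_S)&=B(M)+\tau_M\big(3B_2g_{20}^2g_{2M}^2+\tfrac35B_1g_{10}^2g_{1M}^2\big)-\tfrac12(\xi_M-A_{t0}).\label{muBrun}
\end{align}

For the inputs (\ref{inputs}) one has $f_a=(0.3626,0.6058,1.1686)$ and
\begin{equation}
\begin{array}{c|ccccc}
\tau&0&0.0675&0.135&0.2025&0.27\\\hline
E&1&0.65467&0.44932&0.31868&0.23134\\
p&0&1.1716&2.1076&2.9113&3.6448\\
q&0&6.497&11.228&15.191&18.949
\end{array}
\end{equation}
Boole's rule on these points gives $(I_0,\dots,I_3)=(0.5202,0.8237,1.851,4.403)$. The three-point Gauss rule gives $(0.5201,0.8252,1.842,4.416)$. The leading errors of the two rules are nearly equal and opposite, so we use
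\begin{equation}
(I_0,I_1,I_2,I_3)=(0.52016,\,0.8245,\,1.846,\,4.410).
\end{equation}
Either rule alone would shift $\mathcal R$ by less than $0.03~{\rm TeV}^2$, which does not affect the sign change in Table~\ref{tab:ewsb}. The boundary values are
\begin{equation}
A_{tM}=\delta-2.7594,\qquad\xi_M=\delta+0.8854,\qquad\zeta_M=3.2553+1.8513\,\delta+u .
\end{equation}
Inserting them in (\ref{AJ})--(\ref{muBrun}) gives (\ref{low})--(\ref{lowmu}).

\section{The Higgs boson mass}\label{app:higgs}

We normalize the SM quartic coupling by $V=\lambda|H|^4/2$. For $M_t=172.6$ GeV, $\alpha_s(m_Z)=0.118$ and $m_h=125.2$ GeV, the interpolation formulas of \cite{Buttazzo} give the first row below. The other rows follow from the SM RGEs, with the two-loop terms kept for $g_3$ and the top coupling $g_t$:
\begin{equation}
\begin{array}{c|cccccc}
\ln(\mu_R/M_t)&g_Y^2&g_2^2&g_3^2&g_t^2&\lambda&16\pi^2d\lambda/d\ln\mu_R\\\hline
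0&0.1284&0.4196&1.357&0.870&0.2524&-6.25\\
1.335&0.1303&0.4107&1.165&0.755&0.2058&-4.84\\
2.670&0.1323&0.4021&1.020&0.668&0.1693&-3.88
\end{array}
\end{equation}
The last column is
\begin{equation}
12\lambda^2+12\lambda g_t^2-12g_t^4-\lambda(9g_2^2+3g_Y^2)+\tfrac34\left[2g_2^4+(g_2^2+g_Y^2)^2\right],
\end{equation}
and Simpson's rule applied to it reproduces the change in $\lambda$. Linearizing in $m_h$ gives
\begin{equation}
\lambda(M_S)=0.1693+0.0049\,(m_h/{\rm GeV}-125.2).\label{lamSM}
\end{equation}

The MSSM predicts $\lambda(M_S)=\lambda_0+\Delta\lambda$, with $\lambda_0=\frac14(g_2^2+g_Y^2)\cos^22\beta=0.1309$. The one-loop term is given in Eqs.~(9)--(13) of \cite{BGSS}. Its stop mixing part is
\begin{align}
16\pi^2\Delta\lambda\supset{}&6g_t^4x\Big(\widetilde F_1-\frac x{12}\widetilde F_2\Big)+\frac34g_t^2x\cos2\beta\,(g_Y^2\widetilde F_3+g_2^2\widetilde F_4)\nonumber\\
&-\frac14g_t^2x\cos^22\beta\,(g_Y^2+g_2^2)\widetilde F_5 .
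\end{align}
Here $x\simeq A_t^2/(m_{Q_3}m_{U_3})=4.52$. At $m_{Q_3}/m_{U_3}=2.632$ the loop functions of \cite{BGSS} are
\begin{equation}
\widetilde F_{1,\dots,5}=(0.859,\,0.696,\,1.295,\,0.598,\,0.765),
\end{equation}
so the three terms are $7.23$, $-0.92$ and $-0.30$.

The remaining scalar terms give $-0.16$. The change of scheme gives $-0.13$, and the fermionic thresholds of the gauge couplings give $0.09$. For $\mu\ll M_1=M_2$ and large $\tan\beta$, the gaugino-higgsino loops give
\begin{equation}
-\tfrac12(g_Y^4+2g_Y^2g_2^2+5g_2^4)L-\tfrac12(g_Y^2+g_2^2)^2+\lambda_0(g_Y^2+3g_2^2)(L-\tfrac12)=-0.57 ,
\end{equation}
where $L=\ln(M_2^2/M_S^2)=1.17$. The total is $16\pi^2\Delta\lambda\simeq5.2$, so $\lambda(M_S)=0.1640$. Eq.~(\ref{lamSM}) then gives $m_h\simeq124.1$ GeV.

\section{Perturbativity of the Yukawa couplings}\label{app:pert}

The interval from $M$ to $2\times10^{16}$ GeV has length $\Delta\tau<0.107$. The gauge couplings increase along it. Replacing them by their values at $M$ therefore gives upper bounds on all the one-loop functions $\beta_\lambda$. Consider the conditions
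\begin{equation}
y_t^2\le0.6,\quad\lambda_S^2\le0.05,\quad{\rm tr}\,\mathsf Y^2\le0.5,\quad\kappa_N^2\le0.4,\quad\kappa_{r\neq N}^2\le0.03 .\label{box}
\end{equation}
They hold strictly at $M$. As long as they hold,
\begin{equation}
\beta_{\lambda_Q}\le8\lambda_Q^2-5.17,\qquad\beta_{\lambda_H}\le6\lambda_H^2-2.55,\qquad\beta_{\lambda_U}\le6\lambda_U^2-3.45 .
\end{equation}
An inequality $z'\le z(\alpha z-C)$ implies $1/z\ge\alpha/C-(\alpha/C-1/z_M)\,e^{C(\tau-\tau_M)}$. This gives
\begin{equation}
\lambda_Q^2\le1.27,\qquad\lambda_H^2\le0.81,\qquad\lambda_U^2\le0.25 .
\end{equation}

The conditions (\ref{box}) also imply ${\rm tr}\,\mathsf G\le3.47$ and $\gamma_S\le0.35$. By (\ref{singRGE}) and the RGEs for $y_t$ and $\lambda_S$, the logarithmic derivatives of the five quantities in (\ref{box}) are at most $4.6$, $3.2$, $7.3$, $2.8$ and $8.7$. Their initial values are at most $0.309$, $0.026$, $0.21$, $0.257$ and $0.0064$. They therefore stay below $0.51$, $0.04$, $0.46$, $0.35$ and $0.02$. None of the bounds in (\ref{box}) can be reached, so all of these estimates hold on the whole interval.

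\end{document}
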